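\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Bp}{\mathbf{B}_{+}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{On the multicanonical systems of quasi-elliptic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $M$ such that, for every
quasi-elliptic threefold $X$ of Kodaira dimension $2$ and every $m\geq M$,
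the system $|mK_X|$ gives the quasi-elliptic fibration. The result holds in
both characteristics $2$ and $3$, allows geometrically non-reduced generic
fibers, and does not assume the existence of a minimal model. In
characteristic $2$ the bound $6$, found by Katsura and Saito for surfaces,
is no longer sufficient: one needs $M\geq 12$.
\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p\geq 0$ and a
nonsingular projective variety $X$ over $k$, of dimension $n$ and Kodaira
dimension $n-1$. The generic fiber of the Iitaka fibration of $X$ is a regular
curve of arithmetic genus $1$. We call $X$ elliptic if this curve is smooth,
and quasi-elliptic otherwise. The second case occurs only for $p=2,3$.
The system $|mK_X|$ is said to \emph{give the fibration} if the ratios of its
sections generate the function field of the base. The following question
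goes back to Iitaka \cite{I} for $n=2$, and is a form of the effective Iitaka
fibration conjecture of Hacon and McKernan \cite[Conjecture 1.7]{HM}.

\begin{question}\label{q}
Is there an integer $M$, depending only on $n$ and $p$, such that $|mK_X|$
gives the fibration for all such $X$ and all $m\geq M$?
\end{question}

For surfaces the answer is completely known.

\begin{theorem}
For $n=2$ the smallest values of $M$ are as follows.

$(1)$ For elliptic surfaces, $14$ if $p\neq 2$ and $12$ if $p=2$
(Katsura and Ueno \cite{KU}, Katsura \cite{K}).

$(2)$ For quasi-elliptic surfaces, $5$ if $p=3$ (Katsura \cite{K2}) and
$6$ if $p=2$ (Katsura and Saito \cite{KS}).
\end{theorem}

In characteristic $0$, a uniform pluricanonical degree for threefolds of
Kodaira dimension $2$ was obtained by Viehweg and Zhang \cite{VZ}, and a proof
of the whole conjecture has been announced in \cite{O}. The argument of
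\cite{VZ} rests on the positivity of the relative canonical divisor, which
fails for quasi-elliptic fibrations. For such fibrations over bases of higher
dimension, the closest earlier work is the canonical bundle formula of Chen,
Wang and Zhang \cite{CWZ}. It treats separable fibrations, and inseparable ones
over bases of maximal Albanese dimension, but it does not give a bound for $m$.

We answer Question \ref{q} for quasi-elliptic threefolds. Here the generic
fiber is either a form of the cuspidal cubic or geometrically non-reduced,
and both cases are included. We write
$v(X)=\lim 2h^0(X,mK_X)/m^2$ for the Iitaka volume.

\begin{theorem}\label{main}
There are absolute constants $M$ and $v_0>0$ such that every quasi-elliptic
threefold $X$ of Kodaira dimension $2$ has the following properties.

$(1)$ For every $m\geq M$, the system $|mK_X|$ gives the fibration.

$(2)$ $v(X)\geq v_0$.

\noindent
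In characteristic $2$ there is such a threefold for which $|11K_X|$ does not
give the fibration. In particular $M\geq 12$.
\end{theorem}

We do not determine the smallest $M$. The proof shows that any
$m\geq c/\min\{1,\sqrt{v(X)}\}$ works, with a computable constant $c$, but
$v_0$ comes from a Noetherian argument. Elliptic threefolds and varieties of
dimension at least $4$ are not treated. The division of the proof into these
two steps is the strategy of Tsuji, Hacon--McKernan \cite{HM} and Takayama
\cite{T} for varieties of general type.

Section 2 attaches to $X$ a $\Q$-divisor $D$ on the base surface.
Section 3 compares $D$ with the canonical divisor of the base by means of a
conic bundle. Section 4 bounds the negative part of $D$ with the trace of
Frobenius; this takes the place of the minimal model program.
The example is constructed in Section 5, and Theorem \ref{main} is proved in
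Section 6.

\section{Preliminaries}
From now on $p>0$. Our statements are unaffected by an extension of
algebraically closed ground fields, so we take $k$ uncountable. We write
$a\lesssim b$ if $a\leq cb$ for an absolute constant $c>0$.

A \emph{model} of a function field over $k$ means a nonsingular projective
model. We use the theorem of Cossart and Piltant \cite{CP}: a quasi-projective
threefold over $k$ has a projective resolution of singularities which is an
isomorphism over its nonsingular locus. For resolutions and relatively minimal
models of curves over Dedekind rings we refer to \cite[Chapters 8 and 9]{Liu}.

\begin{definition}
A \emph{genus $1$ fibration} on a nonsingular projective threefold $X$ is a
subfield $F\subset k(X)$ of transcendence degree $2$ over $k$ such that the
regular projective curve $C$ over $F$ with function field $k(X)$ has
$h^0(\calO_C)=h^1(\calO_C)=1$. It is \emph{quasi-elliptic} if $C$ is not
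smooth over $F$.
\end{definition}

In this section the fibration need not be quasi-elliptic. The field $F$ is
algebraically closed in $k(X)$, so $C$ is geometrically irreducible. For a
divisor $G$ on a model mapping to a model of $F$, we write $\deg G$ for the
degree of $G|_C$ over $F$. Since $\omega_C\cong\calO_C$, we can fix a rational
$3$-form $\omega$ with neither zeros nor poles on $C$. On each model we take
$K_X=\operatorname{div}(\omega)$.

\begin{lemma}\label{model}
Let $W$ be a model of $F$. After replacing $X$ by another model, there are a
morphism $f:X\to W$, an open set $W^\circ\subset W$ with finite complement,
and a $\Q$-divisor $D$ on $W$ such that, over $W^\circ$, the morphism $f$ is
flat and $K_X=f^*D$.
\end{lemma}

\begin{proof}
Take a model $X'$ with a morphism to $W$. Its fibers over points of
codimension $1$ are irreducible with finitely many exceptions. Over the
semilocal ring of the exceptional points, contract $X'$ to a relatively
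minimal regular model. Pull back an ample divisor from this model and extend
it to $X'$. The resulting divisor is relatively semiample over the exceptional
points, and relatively ample over all other points of codimension at most $1$.
It therefore defines a contraction onto a variety $X^\circ$ which is projective
over an open set $W^\circ$ with finite complement. After removing finitely many
more points, $X^\circ$ is nonsingular and flat over $W^\circ$. Compactify it
over $W$ and resolve the singularities to obtain $X$.

Over each point of codimension $1$, the divisor $K_X$ is vertical, and it is
nef by relative minimality. By Zariski's lemma it is a rational multiple of
the fiber.
\end{proof}

Since $K_X-f^*D$ is supported over finitely many points, we have
\begin{equation}\label{KG}
K_X\cdot G\cdot f^*A=(\deg G)\,D\cdot A
\end{equation}
for all divisors $G$ on $X$ and $A$ on $W$.

Call $W$ \emph{good} if there is a projective variety $X_1$ with function
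field $k(X)$ which is flat over $W$ and has a birational morphism onto some
model $X_0$. Good models exist by the flattening theorem. By base change,
every model which dominates a good one is good.

\begin{lemma}\label{sections}
If $W$ is good, then $H^0(X,mK_X)=H^0(W,\lfloor mD\rfloor)\,\omega^m$ for all
$m\geq 0$.
\end{lemma}

\begin{proof}
Restricting to $C$, we see that a regular $m$-canonical form is $g\omega^m$
with $g\in F$. Such a form is regular over $W^\circ$ if and only if
$\operatorname{div}(g)+mD\geq 0$. Suppose that this holds. No prime divisor of
$X_1$ is mapped to a point of $W$. Hence the center on $X$ of each prime
divisor of $X_0$ meets $f^{-1}(W^\circ)$. Thus $g\omega^m$ is regular on $X_0$,
and so on every model.
\end{proof}

Suppose that $\kappa(X)=2$ and that $W$ is good. Then $F$ is the function field
of the base of the Iitaka fibration, and $D$ is big. We write its Zariski
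decomposition as
$$
D=P+N,\qquad\text{so that}\quad v(X)=P^2.
$$
The class of $P$ is the limit of $1/m$ times the moving part of $|mD|$, for
$m$ sufficiently divisible. Consequently, if $H$ is pulled back from a fixed
projective surface birational to $W$, the number $P\cdot H$ is the same on all
good models dominating that surface.

We say that an irreducible curve on a nonsingular projective surface
\emph{moves} if its numerical class contains uncountably many irreducible
curves. Such a curve is nef. Only countably many curves do not move, so every
irreducible curve through a very general point moves.

\begin{lemma}\label{moving}
Let $W$ be a nonsingular projective surface.

$(1)$ A moving curve $\gamma$ with $\gamma^2=0$ is numerically equivalent to
the general fiber of a fibration of $W$ over a nonsingular curve.

$(2)$ Let $L$ be a nef $\Q$-divisor with $L\cdot\gamma\geq 1$ for every moving
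curve $\gamma$. Let $h:S\to W$ be a generically finite surjective morphism from
a normal projective surface. Then
$K_S\cdot h^*A\geq -3(\deg h)\,L\cdot A$ for every nef divisor $A$ on $W$.
\end{lemma}

\begin{proof}
(1) The Hilbert scheme provides a family of pairwise disjoint integral curves
in the class of $\gamma$, parametrized by a curve $B$. Its total space is
purely inseparable over $W$, so we get a rational map from $W$ to a Frobenius
twist of a completion of $B$. This map is a morphism because the members are
disjoint. The general fiber of its Stein factorization is integral
\cite[Corollary 7.3]{B}, and hence is a member of the family.

(2) We may assume $S$ nonsingular. The divisor $L'=h^*L$ satisfies the same
hypothesis as $L$, and it suffices to show that $K_S+3L'$ is pseudo-effective.
An extremal ray which is negative for $K_S+3L'$ is negative for $K_S$, and the
push-forward of $L'$ under the contraction of a $(-1)$-curve is nef. If
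$K_S+3L'$ were not pseudo-effective, we would therefore reach $\PP^2$ or a
ruled surface on which a general line or fiber $\gamma$ satisfies
$3L'\cdot\gamma<-K\cdot\gamma\leq 3$. This is impossible, since $\gamma$
avoids the images of the contracted curves and moves on $S$.
\end{proof}

\section{The quotient conic bundle}
Let $f:X\to W$ be quasi-elliptic and as in Lemma \ref{model}, with $D$ big.
We combine a purely inseparable quotient with adjunction on horizontal
divisors. This method is used in \cite{CWZ}, following Witaszek and
Patakfalvi--Waldron \cite{PW}. The divisor $\Xi$ below corresponds to the
movable divisor of Ji and Waldron \cite{JW}.

Let $\calG\subset\Omega^1_X$ be the saturation of the image of
$f^*\Omega^1_W$. Put
$$
\rho=\operatorname{rank}\calG,\qquad \Theta=c_1(\calG),\qquad
\theta=\deg\Theta .
$$
Let $\pi:X\to\Gamma$ be the quotient by the foliation annihilating $\calG$.
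The variety $\Gamma$ is normal, maps to $W$, and has function field
$F\cdot k(X)^p$. The degree of $\pi$ is $\delta=p^{3-\rho}$. The foliation has
first Chern class $\Theta-K_X$, so the canonical divisor formula for such
quotients \cite[Proposition 2.10]{PW} reads
\begin{equation}\label{quot}
\pi^*K_\Gamma\sim pK_X-(p-1)\Theta .
\end{equation}

An element of $F\setminus F^p$ is not a $p$-th power in $k(X)$. Hence $\rho$ is
$1$ or $2$. If $\rho=2$, then $\Theta\sim f^*K_W+R$, where $R\geq 0$ is the
divisor of zeros of $f^*\Omega^2_W\to\Omega^2_X$. If $\rho=1$, write the image
of $f^*\Omega^1_W$ as $\calI\cdot\calO_X(\Xi)$, where the ideal $\calI$ has
cosupport of codimension at least $2$. Then $\Theta\sim\Xi+R$, where $R\geq 0$
is the divisor of zeros of $\calO_X(\Xi)\to\Omega^1_X$.

\begin{lemma}\label{degrees}
The generic fiber $\Gamma_F$ is a regular conic, $p\in\{2,3\}$, and
$(p-1)\theta=2\delta$. In particular $\theta\in\{3,4,8,9\}$ and $72D$ is
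integral. If $\rho=1$, then $R$ is vertical.
\end{lemma}

\begin{proof}
We first show that $\theta>0$. If $\rho=2$, then $\Omega^1_{C/F}$ has rank $1$
and is not locally free, so $R$ has a horizontal component.

If $\rho=1$, take a $p$-basis $s,t$ of $F$. Then $F\cdot k(X)^p=k(X)^p(s)$, and
$t=\sum_{i<p}a_i^ps^i$ with $a_i\in k(X)$. Let $\partial$ be the derivation of
$k(X)^p(s)$ over $k(X)^p$ with $\partial s=1$, and put $u=\partial t=dt/ds$.
If $u\in F$, then $\partial$ preserves $F$. Differentiating $t$ repeatedly, we
get $a_i^p\in F$, hence $a_i\in F$ and $t\in F^p(s)$, a contradiction. Thus $u$
is transcendental over $F$, and $\theta\geq\deg\Xi=[k(X):F(u)]>0$.

By (\ref{quot}), the regular curve $\Gamma_F$ has negative canonical degree,
and its field of constants is $F$. So it is a conic, and
$(p-1)\theta=2\delta$. It follows that $p-1$ divides $2$, and we obtain the
values of $\theta$. For a curve $E\subset W$, let $r$ be the greatest common
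divisor of the multiplicities in the fiber over its generic point. Then $r$
divides $\theta$, and $r$ times the coefficient of $E$ in $D$ is an integer.
Hence $72D$ is integral.

It remains to show that $\deg\Xi\geq\theta$ when $\rho=1$. For $p=3$ we have
$[k(X):F(u)]\geq\delta=9=\theta$. For $p=2$ we have $u=a_1^2$ and
$a_0^2+sa_1^2=t$. All the inclusions
$$
F(u)\subset F(a_1)\subset F(a_0,a_1)\subset k(X)
$$
are strict, the last because $F(a_0,a_1)$ has genus $0$ over $F$. Hence
$\deg\Xi\geq 8=\theta$.
\end{proof}

\begin{lemma}\label{conic}
Let $G$ be a $\Q$-divisor on $X$ such that, over $W^\circ$, the divisor
$\Theta-G$ is $\Q$-linearly equivalent to an effective vertical divisor. Put
$e=0$ if $\Gamma_F$ is smooth and $e=1$ otherwise. Then, for every nef divisor
$A$ on $W$,
$$
(4-e)K_W\cdot A+\frac{(p-1)^2}{\delta}\,G^2\cdot f^*A\leq 4p\,D\cdot A .
$$
\end{lemma}

\begin{proof}
By continuity we may take $A$ very ample. We work over $W^\circ$, from which we
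freely remove finitely many points. Intersection numbers with $A$ are computed
over a general member of $|A|$, which lies in $W^\circ$.

Over the local ring of each curve in $W$, take the minimal resolution of
$\Gamma$, and then contract it to a relatively minimal regular model. Only
finitely many curves are affected, so these operations glue to
$$
\Gamma\xleftarrow{\ \mu\ }\widetilde\Gamma\xrightarrow{\ \nu\ }\Gamma_0
\xrightarrow{\ g\ }W^\circ
$$
with $\Gamma_0$ nonsingular and $g$ proper and flat. The fiber of $g$ over a
point of codimension $1$ has a component $Y$ with $K_{\Gamma_0}\cdot Y<0$. By
minimality $Y^2=0$, so the fiber is $rY$ for some $r$. Adjunction gives
$1=r\chi(\calO_Y)$. Thus the fiber is an integral Gorenstein curve with
$h^0(\calO)=1$ and $h^1(\calO)=0$, that is, an integral conic
(cf.\ \cite[Proposition 2.18]{BT}).

Put $G_0=\nu_*\mu^*\pi_*G/\delta$. Since $\pi^*\pi_*G=\delta G$, and since
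contracting curves does not decrease self-intersections, we have
$G_0^2\cdot g^*A\geq G^2\cdot f^*A/\delta$. Now use (\ref{quot}), the
inequality $K_{\widetilde\Gamma}\leq\mu^*K_\Gamma$, and the irreducibility of
the fibers. We get
$$
-K_{\Gamma_0/W}\sim_{\Q}(p-1)G_0+g^*(K_W-pD+B)
$$
with $B\geq0$. The fiber degree of $(p-1)G_0$ is $2$. Therefore
\begin{equation}\label{lower}
K_{\Gamma_0/W}^2\cdot g^*A\geq
\frac{(p-1)^2}{\delta}\,G^2\cdot f^*A+4(K_W-pD)\cdot A .
\end{equation}

Let $\calV=g_*\calO(-K_{\Gamma_0/W})$. Then $\Gamma_0$ is a conic bundle in
$\PP(\calV)$. By adjunction its equation $q$ is a section of
$\operatorname{Sym}^2\calV\otimes(\det\calV)^{-1}$, and the left side of
(\ref{lower}) equals $c_1(\calV)\cdot A$. We must show that this is at most
$eK_W\cdot A$.

If $\Gamma_F$ is smooth, the half-discriminant of $q$ is a nonzero section of
$(\det\calV)^{-1}$, and we are done. Suppose that it is not smooth. As a
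regular conic has no singular rational point, $p=2$ and the polar form of $q$
vanishes. So locally $q=ax^2+by^2+cz^2$, and $q$ is a section of
$\Fr^*\calV\otimes(\det\calV)^{-1}$, where $\Fr$ is the Frobenius. The local
forms
$$
a\,db\wedge dc+b\,dc\wedge da+c\,da\wedge db
$$
glue to a section of $\omega_W\otimes(\det\calV)^{-1}$. This section is not
zero. Otherwise, over $F$ we may assume that $c=1$, that $a\notin F^2$, and
that $b=\alpha^2+a\beta^2$ with $\alpha,\beta\in F$. Then
$q=a(x+\beta y)^2+(z+\alpha y)^2$ has a singular rational point. Hence
$c_1(\calV)\cdot A\leq K_W\cdot A$.
\end{proof}

Let $\Lambda$ be the reduced sum of the curves whose coefficients in $D$ are
not integers. Over the generic point of such a curve, every component of the
fiber has multiplicity at least $2$.

\begin{proposition}\label{compare}
$(1)$ Let $L$ be a nef $\Q$-divisor on $W$ with $L\cdot\gamma\geq1$ for every
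moving curve $\gamma$. Then $(K_W+\Lambda)\cdot A\lesssim(D+L)\cdot A$ for
every nef divisor $A$.

$(2)$ Let $|H|$ be a base point free system on $W$ defining a birational
morphism. Then there is a horizontal prime divisor $\Sigma\subset X$ with
$\deg\Sigma\leq9$ and $\Sigma^2\cdot f^*H\lesssim(D+H)\cdot H$.
\end{proposition}

\begin{proof}
(1) Put $\beta=(D+L)\cdot A$. By Lemma \ref{moving}, $K_W\cdot A\geq-3\beta$.
Let $\Sigma$ be a horizontal prime divisor of degree at most $9$. On its
normalization $S$, the divisor $(K_X+\Sigma)|_S-K_S$ is linearly equivalent to
the effective conductor. So (\ref{KG}) and Lemma \ref{moving} give
\begin{equation}\label{adj}
\Sigma^2\cdot f^*A\geq-(\deg\Sigma)(D+3L)\cdot A\geq-27\beta .
\end{equation}
Distinct prime divisors have non-negative intersection against $f^*A$. Hence
$-R'^2\cdot f^*A\lesssim\beta$ for every effective horizontal divisor $R'$ of
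degree at most $9$.

Suppose that $\rho=2$, and let $R_h$ be the horizontal part of $R$. A fiber
component of multiplicity $r\geq2$ occurs in $R$ with coefficient at least
$r-1\geq r/2$. Thus Lemma \ref{conic} applies to
$G=f^*(K_W+\frac12\Lambda)+R_h$, for which
\begin{equation}\label{sep}
G^2\cdot f^*A=\theta(2K_W+\Lambda)\cdot A+R_h^2\cdot f^*A .
\end{equation}

Suppose that $\rho=1$. The ideal $\calI$ defines the zero scheme of a section
of the rank $2$ bundle $f^*T_W\otimes\calO_X(\Xi)$. If $Z$ is the associated
effective $1$-cycle, the second Chern class of this bundle gives
$$
\Xi^2\cdot f^*A=\theta K_W\cdot A+Z\cdot f^*A .
$$
Let $E$ be a component of $\Lambda$ which is not dominated by a component of
$Z$. At its generic point take a local equation $t$ and a basis $ds,dt$ of
$\Omega^1_W$. These two forms generate $\calO_X(\Xi)$ along the fiber. We
compute intersection numbers on the regular surface over $\calO_{W,E}$. Some
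component $Y_E$ of the fiber has $\Xi\cdot Y_E>0$. As a section of
$\calO_X(\Xi)$, the form $dt$ does not vanish identically on $Y_E$, since
otherwise $ds$ would trivialize this bundle on $Y_E$. As a section of
$\Omega^1_X$ it does vanish along $Y_E$, since $Y_E$ is a multiple component.
Hence $Y_E\leq R$. Moreover $K_X\cdot Y_E=0$, so
$$
Y_E^2=-2\chi(\calO_{Y_E})\geq-2h^0(\calO_{Y_E})\geq-2\,\Xi\cdot Y_E .
$$
It follows that $\Xi\cdot Y_E+\frac14Y_E^2\geq\frac12$. Lemma \ref{conic}
applies to $G=\Xi+\frac12\sum Y_E$, the sum being over these $E$. Each of the
remaining components $E$ of $\Lambda$ contributes at least $E\cdot A$ to
$Z\cdot f^*A$, so
\begin{equation}\label{insep}
G^2\cdot f^*A\geq\theta K_W\cdot A+\tfrac12\Lambda\cdot A .
\end{equation}

Insert (\ref{sep}) or (\ref{insep}) in Lemma \ref{conic}. We get
$aK_W\cdot A+b\Lambda\cdot A\lesssim\beta$, where $a,b>0$ belong to a fixed
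finite set. Since $K_W\cdot A\geq-3\beta$ and $\Lambda\cdot A\geq0$, this
proves (1).

(2) Take $L=A=H$. If $\rho=2$, put $R'=R_h$ and $G=f^*K_W+R'$. If $\rho=1$,
choose a ratio $s$ of two sections of $H$ with $s\notin F^p$. Then $ds$ is a
section of $\Omega^1_W(2H)$, and it gives a nonzero section of
$\calO_X(\Theta+2f^*H)$. Let $R'$ be the horizontal part of its divisor, and
put $G=R'-2f^*H$. In both cases $\deg R'=\theta$, and Lemma \ref{conic}
together with $K_W\cdot H\geq-3\beta$ gives $R'^2\cdot f^*H\lesssim\beta$. By
(\ref{adj}), any component $\Sigma$ of $R'$ has the required property.
\end{proof}

\section{Base points}
For a nef $\Q$-divisor $L$ and a nonsingular point $y$, let
$\varepsilon(L;y)=\inf L\cdot\gamma/\mult_y\gamma$ be the Seshadri constant,
where $\gamma$ runs over the irreducible curves through $y$. The next lemma is
a version of results of Musta\c{t}\u{a} and Schwede \cite{MS} and Murayama
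\cite{Mu}. We include their argument in the form that we need.

\begin{lemma}\label{trace}
Let $V$ be a nonsingular projective variety of dimension $n$ and $G$ a divisor
on $V$. Let $\mu:V'\to V$ be a birational morphism from a normal projective
variety, which is an isomorphism over a neighborhood of a point $y$. Suppose
that $\mu^*G\equiv L+\Phi$, where $L$ is an ample $\Q$-divisor and $\Phi$ is an
effective $\Q$-Cartier $\Q$-divisor.

$(1)$ If $\varepsilon(L;y)>n$ and $\mult_y\Phi<1$, then $y$ is not a base
point of $|K_V+G|$.

$(2)$ If $\varepsilon(L;y)>2n$, then $|K_V+G|$ defines a birational map.
\end{lemma}

\begin{proof}
Rescaling $\Phi$ slightly, we may assume that $L=\mu^*G-\Phi$ and that $q\Phi$
is Cartier for all large $q=p^e$. The trace map
$T:\Fr^e_*\omega_V(qG)\to\omega_V(G)$ is surjective. Since
$\m_y^{q(n+j-1)}\subset(\m_y^j)^{[q]}$, it sends $\m_y^{q(n+j-1)}\omega_V(qG)$
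into $\m_y^j\omega_V(G)$. The sections of $\mu^*K_V+qL$ are sections of
$\omega_V(qG)$, and near $y$ this line bundle is $\omega_V(qG-q\Phi)$.

(1) Let $E_y$ be the exceptional divisor of the blow-up at $y$. Then $L-nE_y$
is ample. By Serre vanishing, for large $q$ the global sections of
$\mu^*K_V+qL$ take all values modulo $\m_y^{qn}$. A local equation of $q\Phi$
has order less than $q$, so it does not lie in $\m_y^{[q]}$. Hence some local
section of $\omega_V(qG-q\Phi)$ has a trace which does not vanish at $y$. The
same is then true of a global section.

(2) The condition $\varepsilon(L;y)>2n$ is open in $y$. So it holds on a dense
open set $U$ which is disjoint from $\Phi$ and over which $\mu$ is an
isomorphism. For distinct $y,y'\in U$, the divisors $L-n(E_y+E_{y'})$ and
$L-(n+1)E_y$ are ample on the respective blow-ups. The argument of (1), with
$j=1$ and $j=2$, shows that $|K_V+G|$ separates points and tangent vectors
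on $U$.
\end{proof}

The augmented base locus $\Bp(G)$ of a $\Q$-divisor $G$ is the stable base
locus of $G-\epsilon A$, for $A$ ample and $\epsilon>0$ small. Let $S$ be a
closed set disjoint from $\Bp(G)$. The normalized blow-up $\mu$ of the base
ideal of a multiple of $G-\epsilon A$ is an isomorphism near $S$, and gives
\begin{equation}\label{decomp}
\mu^*G=G'+\Phi,\qquad G'\text{ ample},\quad\Phi\geq0,\quad
S\cap\operatorname{Supp}\Phi=\emptyset .
\end{equation}
The proof of the next lemma uses the device of a minimal twist, due to Popa
and Schnell \cite{PS} and carried over to positive characteristic by Ejiri
\cite{E}.

\begin{lemma}\label{twist}
Let $\psi:X\to Z$ be a morphism from a nonsingular projective threefold to a
projective variety. Let $H$ be the pull-back of a very ample divisor on $Z$,
or, if $Z$ is a nonsingular curve, of a point. Let $X_z$ be a closed fiber, $A$
a nef $\Q$-divisor, and $\Delta$ an effective $\Q$-divisor with
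$\mult_y\Delta<1$ for all $y\in X_z$. If $L=K_X+\Delta+A$ is ample on $X_z$,
then $\Bp(L+6H)$ is disjoint from $X_z$.
\end{lemma}

\begin{proof}
Let $I$ be the set of rational $t\geq0$ such that $\Bp(L+tH)$ is disjoint from
$X_z$. It is stable under increasing $t$. It is not empty, because $L$ is
relatively ample over a neighborhood of $z$. Put $t_0=\inf I$. Choose $m\geq2$
such that $mL$ is integral and $(m-1)L\cdot\gamma\geq4\mult_y\gamma$ for all
irreducible curves $\gamma\subset X_z$ and all $y\in\gamma$.

Let $t\in I$ and $s=\lceil(m-1)t\rceil+4$. Write $\mu^*(L+tH)=L'+\Phi$ as in
(\ref{decomp}), with $S=X_z$. For $G=mL+sH-K_X$ we have
\begin{gather*}
\mu^*G=L''+\mu^*\Delta+(m-1)\Phi,\\
L''=(m-1)L'+\mu^*A+(s-(m-1)t)\mu^*H .
\end{gather*}
The divisor $L''$ is ample. An irreducible curve $\gamma$ through a point
$y\in X_z$ either lies in $X_z$ or satisfies
$\mu^*H\cdot\gamma\geq\mult_y\gamma$. Hence $\varepsilon(L'';y)\geq4$. By Lemma
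\ref{trace}, $|mL+sH|$ has no base point on $X_z$.

Taking convex combinations with a large element of $I$, we see that $I$
contains all rational numbers greater than $s/m$. Thus $mt_0\leq(m-1)t+5$.
Letting $t$ tend to $t_0$, we get $t_0\leq5$.
\end{proof}

\begin{proposition}\label{negative}
In the situation of Lemma \ref{model}, suppose that $D$ is big, with Zariski
decomposition $D=P+N$. Let $h:W\to Z$ be either a birational morphism onto a
surface in a projective space or a fibration over a nonsingular curve. Let $H$
be the pull-back of a hyperplane or of a point, respectively. Then
$$
D\cdot H\leq P\cdot H+6\,\frac{(P\cdot H)^2}{P^2}.
$$
\end{proposition}

\begin{proof}
Write $N=\sum n_iE_i$, and let $J$ be the set of $i$ with $H\cdot E_i>0$. For
$i\in J$ let $z_i$ be a general point of $h(E_i)$. Then $h^{-1}(z_i)$ lies in
$W^\circ$. It is either finite or an irreducible curve on which $D$ has
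positive degree. Hence $K_X$ is nef on the fiber of $h\circ f$ over $z_i$.

Let $A$ be very ample on $X$, and let $\epsilon>0$ be rational. By Lemma
\ref{twist}, there is an effective $\Q$-divisor
$B\sim_\Q K_X+\epsilon A+6f^*H$ no component of which is mapped onto an $E_i$
with $i\in J$. Intersect $B$ with a general member of $|A|$, push the result
forward to $W$, and divide by $\deg A$. We obtain an effective $\Q$-divisor
$$
B_W\equiv D+6H+\epsilon A_W,\qquad A_W=f_*(A^2)/\deg A,
$$
which contains no $E_i$ with $i\in J$. Write $B_W=B'+\sum b_iE_i$, where $B'$
contains none of the $E_i$.

The matrix $(E_i\cdot E_j)$ is negative definite. So there are numbers $x_i$
and $a_i$ such that $H^*=H+\sum x_iE_i$ and $A_W-\sum a_iE_i$ are orthogonal to
all the $E_j$. For every $j$ we have
$$
\sum_i(n_i-6x_i+\epsilon a_i-b_i)E_i\cdot E_j=B'\cdot E_j\geq0 .
$$
Hence all the coefficients in this sum are non-positive. Letting $\epsilon$
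tend to $0$, we get $n_i\leq6x_i$ for $i\in J$. Therefore
$$
N\cdot H\leq6(H^*-H)\cdot H\leq6(H^*)^2\leq6(P\cdot H)^2/P^2,
$$
by the Hodge index theorem and the equality $P\cdot H^*=P\cdot H$.
\end{proof}

\section{A construction of a quasi-elliptic threefold}
In this section $p=2$. We use a weighted hypersurface with one non-canonical
point, as Chen, Jiang and Li \cite{CJL} do over the complex numbers. Let
$u,v,w,x,y$ be the coordinates of $\PP(3,4,5,26,39)$. Let $Y$ be the
hypersurface of degree $78$ defined by
$$
\varphi=y^2+x^3+v^{13}x+uw^{15}+u^{23}vw,
$$
and let $X$ be a resolution of $Y$. We have $\varphi_y=0$ and
\begin{align*}
\varphi_u&=w^{15}+u^{22}vw, & \varphi_v&=v^{12}x+u^{23}w,\\
\varphi_w&=uw^{14}+u^{23}v, & \varphi_x&=x^2+v^{13}.
\end{align*}

\begin{lemma}\label{sing}
The singularities of $Y$ are isolated. They are canonical, except for the
point $u=v=w=0$, which has type $\frac1{13}(3,4,5)$.
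\end{lemma}

\begin{proof}
Along $u=0$ the affine cone over $Y$ is nonsingular away from its vertex. The
points of $Y$ with $u=0$ and non-trivial stabilizer are those whose nonzero
coordinates are $\{v\}$, $\{w\}$, $\{v,x\}$ or $\{x,y\}$. They are toric
singularities of the respective types
$$
\tfrac14(3,1,3),\qquad\tfrac15(4,1,4),\qquad\tfrac12(1,1,1),\qquad
\tfrac1{13}(3,4,5).
$$
The first three are terminal by the toric criterion, which does not depend on
the characteristic.

The open set $u\neq0$ is $Y_1/\mu_3$, where $Y_1$ is the affine hypersurface
$u=1$. The group acts freely outside the origin. The singular points of $Y_1$
satisfy $v=w^{14}$, $x=w^{91}$ and $w^{259}=w$, so they are finite in number.
At such a point $\varphi_{vw}=1$, and $y$ occurs in $\varphi$ only through
$y^2$. Hence the surface $S$ through the point on which $x$ is constant has the
formal equation $st+y^2=0$ there. It is thus strongly $F$-regular, and
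$(Y_1,S)$ is purely log terminal by inversion of adjunction for
$F$-singularities \cite{HW}. As $K_{Y_1}+S$ is Cartier, $Y_1$ is canonical.

At the origin, the quotient of the pair by $\mu_3$ is again purely log
terminal. Its log canonical divisor is Cartier, since the generator
$dv\wedge dw\wedge dx\wedge dy/(x\,d\varphi)$ has weight
$4+5+39\equiv0\pmod3$. So the quotient is canonical too.
\end{proof}

\begin{proposition}\label{example}
The threefold $X$ is quasi-elliptic, $\kappa(X)=2$, and $h^0(X,11K_X)=2$. In
particular $|11K_X|$ does not give the fibration.
\end{proposition}

\begin{proof}
Let $F$ be the function field of $\PP(3,4,5)$. The generic fiber over $F$ is a
plane cubic $y^2=x^3+ax+b$. It is regular by Lemma \ref{sing}, and it is not
smooth.

By adjunction $\omega_Y\cong\calO_Y(78-77)=\calO_Y(1)$. At the non-canonical
point, $u,v,w$ are orbifold coordinates. Blow up this point with weights
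$\frac1{13}(3,4,5)$. The exceptional divisor has discrepancy $-1/13$. The new
singular points have types $\frac13(1,2,2)$, $\frac14(3,1,3)$ and
$\frac15(3,4,2)$, and are terminal. A polynomial of degree $m$ in $u,v,w$
vanishes to order $m/13$ along the exceptional divisor. Therefore
$$
k[u,v,w]_m\subset H^0(X,mK_X)\subset H^0(Y,\calO_Y(m)).
$$
This shows that $\kappa(X)=2$. For $m<26$ the three spaces coincide. In degree
$11$ they have the basis $u^2w,\ uv^2$.
\end{proof}

\section{Multicanonical systems}
Let $X$ be a quasi-elliptic threefold with $\kappa(X)=2$. Take a good model $W$
and $f:X\to W$ as in Lemma \ref{model}. Write $D=P+N$ as before, and put
$$
\eta=\min\{1,\sqrt{P^2}\}.
$$

\begin{lemma}\label{curves}
Every moving curve $\gamma$ on $W$ satisfies $P\cdot\gamma\geq\eta/100$.
\end{lemma}

\begin{proof}
If $\gamma^2\geq1$, this follows from the Hodge index theorem. If $\gamma^2=0$,
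then $\gamma$ is numerically a fiber by Lemma \ref{moving}. As $72D$ is
integral and big, Proposition \ref{negative} gives
$$
\frac1{72}\leq D\cdot\gamma\leq P\cdot\gamma+6\,\frac{(P\cdot\gamma)^2}{P^2}.
$$
For $P\cdot\gamma<\eta/100$ the right side would be less than
$106/10^4<1/72$.
\end{proof}

\begin{theorem}\label{effective}
There is an absolute constant $c$ such that $|mK_X|$ gives the fibration for
all $m\geq c/\eta$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{compare}(1) with $L=\lceil100/\eta\rceil P$. By the
duality of the nef and pseudo-effective cones, there is an integer $\lambda$
with $1/\eta\leq\lambda\lesssim1/\eta$ such that
\begin{equation}\label{psef}
\lambda D-K_W-\Lambda\quad\text{is pseudo-effective.}
\end{equation}
We claim that, at a very general point $y\in W$,
\begin{equation}\label{sesh}
\varepsilon(P;y)\geq1/(200\lambda).
\end{equation}

Contract successively the $(-1)$-curves in the support of $N$ and of its
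push-forwards. We reach a nonsingular surface $W'$ to which $P$ descends, and
on which the remaining components $E_i$ of $N$ satisfy $K_{W'}\cdot E_i\geq0$.
Let $\gamma\subset W'$ be an irreducible curve of multiplicity $r\geq 1$ at
$y$. There are $x_i\geq0$ such that $\gamma^*=\gamma+\sum x_iE_i$ is orthogonal
to all the $E_i$, and $\gamma^*$ is nef. The push-forward of (\ref{psef}) gives
$$
K_{W'}\cdot\gamma\leq K_{W'}\cdot\gamma^*\leq\lambda P\cdot\gamma .
$$
By the genus formula and the Hodge index theorem,
$$
r(r-1)-2\leq\gamma^2+K_{W'}\cdot\gamma
\leq(\lambda P\cdot\gamma)^2+\lambda P\cdot\gamma .
$$
For $r\geq3$ this forces $\lambda P\cdot\gamma\geq r/4$. For $r\leq2$, Lemma
\ref{curves} gives $\lambda P\cdot\gamma\geq1/100\geq r/200$. This proves
(\ref{sesh}).

Now let $m\geq1000\lambda$ and $G=\lfloor mD\rfloor-K_W$. Since
$mD-\lfloor mD\rfloor\leq\Lambda$, it follows from (\ref{psef}) that
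$G-(m-\lambda-1)P$ is big. Write this divisor as the sum of an ample
$\Q$-divisor $A$ and an effective one. The ample divisor $(m-\lambda-1)P+A$ has
Seshadri constant greater than $4$ at $y$. By Lemma \ref{trace}(2),
$|\lfloor mD\rfloor|$ defines a birational map. We conclude by Lemma
\ref{sections}.
\end{proof}

\begin{proposition}\label{bounded}
Suppose that $v(X)\leq1$. Then $X$ is birational to a subvariety
$Y\subset\PP^a\times\PP^b$ with the following properties.

$(1)$ The numbers $a$, $b$ and the degree of $Y$ in the Segre embedding are
bounded by an absolute constant.

$(2)$ The image $Z$ of $Y$ in $\PP^b$ has function field $F$. On a good model
dominating $Z$, the pull-back $H$ of a hyperplane satisfies
$P\cdot H\lesssim\eta$.
\end{proposition}

\begin{proof}
Put $m=\lceil c/\eta\rceil$. Replacing $W$ by a higher model, we may assume
that the moving part $|H|$ of $|\lfloor mD\rfloor|$ is base point free. It
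defines a birational morphism $h:W\to Z\subset\PP^b$. Since $P^2=\eta^2$, we
have $P\cdot H\leq mP^2\lesssim\eta$. The Hodge index theorem and Proposition
\ref{negative} now give
$$
H^2\lesssim1,\qquad D\cdot H\lesssim1 .
$$
We also write $H$ for its pull-backs. By Proposition \ref{compare}(2), there is
a horizontal prime divisor $\Sigma$ with $\deg\Sigma\leq9$ and
$\Sigma^2\cdot H\lesssim1$.

Let $\gamma$ be a general fiber of $X\to Z$, with its reduced structure. It is
an irreducible curve, not contained in $\Sigma$, with $K_X\cdot\gamma=0$ and
$1\leq\Sigma\cdot\gamma\leq9$. In particular $\mult_y\Sigma\leq9$ for all
$y\in\gamma$. By Lemma \ref{twist}, $\gamma$ is disjoint from the augmented
base locus of $L=K_X+\frac1{10}\Sigma+6H$. Write $\mu^*L=L'+\Phi$ as in
(\ref{decomp}). At a nonsingular point $y$ of $\gamma$ we have
$\varepsilon(70L'+7H;y)\geq7$. Indeed $70L'\cdot\gamma\geq7$, and
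$H\cdot\gamma'\geq\mult_y\gamma'$ for every other curve $\gamma'$ through $y$.
By Lemma \ref{trace}(2), the system
$$
|K_X+70L+7H|=|71K_X+7\Sigma+427H|
$$
defines a birational map, say to $\PP^a$.

Let $G$ be its moving part, and let $7-l$ be the coefficient of $\Sigma$ in its
fixed part. Put $J=71K_X+l\Sigma+427H$. Then $J-G$ is linearly equivalent to an
effective divisor not containing $\Sigma$. Comparing degrees, we get
$1\leq l\leq7$ and $1\leq\deg G\leq63$. By (\ref{KG}),
\begin{align*}
G\cdot\Sigma\cdot H&\leq J\cdot\Sigma\cdot H
=(71D\cdot H+427H^2)\deg\Sigma+l\,\Sigma^2\cdot H\lesssim1,\\
G^2\cdot H&\leq G\cdot J\cdot H
=(71D\cdot H+427H^2)\deg G+l\,G\cdot\Sigma\cdot H\lesssim1 .
\end{align*}
Let $G'$ be the free part of $|G|$ on the normalized blow-up of its base ideal.
Then $G'^2\cdot H\leq G^2\cdot H\lesssim1$ and $1\leq G'\cdot H^2\lesssim1$.
The inequality $(G'^3)(G'\cdot H^2)\leq(G'^2\cdot H)^2$ for nef divisors gives
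$G'^3\lesssim1$.

Let $Y$ be the image of the morphism defined by $|G'|$ and $|H|$. Its Segre
degree is $(G'+H)^3\lesssim1$. Its two projections are non-degenerate, so
$a\leq G'^3+2$ and $b\leq H^2+1$.
\end{proof}

Plurigenera can jump in families in positive characteristic. For this reason
we pass from boundedness to a lower bound for the volume by a numerical
argument.

\begin{theorem}\label{volume}
There is an absolute constant $v_0>0$ such that $v(X)\geq v_0$ for every
quasi-elliptic threefold $X$ with $\kappa(X)=2$.
\end{theorem}

\begin{proof}
Suppose that $X_i$ is a sequence of such threefolds with
$\eta_i=\sqrt{v(X_i)}\to0$. Passing to a subsequence and extending the ground
fields, we may assume that they are all defined over one field $k$. Let $Y_i$
be given by Proposition \ref{bounded}. Subvarieties of bounded degree in a
projective space have only finitely many Hilbert polynomials \cite{Kl}. So we
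may assume that the $Y_i$ correspond to points $t_i$ of one Hilbert scheme of
finite type. Let $T$ be a minimal closed subset containing $t_i$ for infinitely
many $i$, and keep only these terms. Then $T$ is irreducible, and each of its
non-empty open subsets contains $t_i$ for all large $i$. This property persists
if we replace $T$ by an open subset or by an irreducible finite cover, lifting
the $t_i$.

The geometric generic member $Y$ of the family over $T$ is integral, and its
image $Z$ in $\PP^b$ is a surface, because these are constructible conditions.
Take a morphism of models which is birational to $Y\to Z$, and spread it out
over $T$. For large $i$ its fiber at $t_i$ represents the fibration of $X_i$.
By generic flatness and base change, its generic fiber therefore has
$h^0(\calO)=h^1(\calO)=1$. So Section 2 applies over the algebraic closure of
$k(T)$. It gives a form $\omega$, a good model $W$ dominating $Z$ with the
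varieties $X_1\to X_0$, and $f$, $W^\circ$, $D$ as in Lemma \ref{model}.

Spread out these finitely many data. Nonsingularity, flatness, birationality
and the equality $K_X=f^*D$ over $W^\circ$ all persist over an open subset of
$T$. Thus for large $i$ the fiber $W_i$ is a good model for $X_i$, and Lemma
\ref{sections} holds for the specialization $D_i$ of $D$. The positive part
$P_i$ of $D_i$ satisfies
$$
P_i^2=\eta_i^2,\qquad P_i\cdot H\lesssim\eta_i .
$$
Fix an ample divisor $A$ on $W$. For the divisors on $W$ introduced from here
on, we use the same letter for their specializations. Some multiple of $H$ is
linearly equivalent to $A$ plus an effective divisor. Hence
$P_i\cdot A\leq c'\eta_i$ for large $i$, with $c'$ independent of $i$.

Any ample divisor on $W$ remains ample on $W_i$ for large $i$, so it has
positive intersection with $D$. Thus $D$ is pseudo-effective. Let $D=Q+B$ be
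its Zariski decomposition, with $Q$ nef, and spread out $B$ as well. For a fixed
rational $\epsilon>0$, the divisor $Q+\epsilon A$ is ample on $W$, and hence on
$W_i$ for large $i$. By the Hodge index theorem on $W_i$,
$$
\eta_i\sqrt{(Q+\epsilon A)^2}\leq P_i\cdot(Q+\epsilon A)
\leq P_i\cdot(D_i+\epsilon A)\leq\eta_i^2+c'\epsilon\eta_i .
$$
Divide by $\eta_i$ and let $i\to\infty$. We get
$2\epsilon\,Q\cdot A\leq(Q+\epsilon A)^2\leq c'^2\epsilon^2$. As $\epsilon$ is
arbitrary, $Q\cdot A=Q^2=0$.

These equalities also hold on $W_i$, so $Q$ is numerically trivial there, and
$D_i\equiv B$. For large $i$ the components of $B$ remain irreducible on $W_i$,
and their intersection matrix is negative definite. Hence $P_i\equiv0$, which
contradicts $\eta_i>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (2) is Theorem \ref{volume}. By Theorem \ref{effective}, assertion
(1) holds with $M=\lceil c/\min\{1,\sqrt{v_0}\}\rceil$. The last assertion is
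Proposition \ref{example}.
\end{proof}

\begin{thebibliography}{CWZ}

\bibitem[B]{B} L. B\u{a}descu, \emph{Algebraic Surfaces}, Springer, 2001.

\bibitem[BT]{BT} F. Bernasconi and H. Tanaka, On del Pezzo fibrations in
positive characteristic, J. Inst. Math. Jussieu 21 (2022).

\bibitem[CJL]{CJL} M. Chen, C. Jiang and B. Li, On minimal varieties growing
from quasismooth weighted hypersurfaces, arXiv:2005.09828.

\bibitem[CP]{CP} V. Cossart and O. Piltant, Resolution of singularities of
threefolds in positive characteristic I, II, J. Algebra 320 (2008),
1051--1082, and 321 (2009), 1836--1976.

\bibitem[CWZ]{CWZ} J. Chen, C. Wang and L. Zhang, On canonical bundle formula
for fibrations of curves with arithmetic genus one, arXiv:2308.08927.

\bibitem[E]{E} S. Ejiri, Direct images of pluricanonical bundles and Frobenius
stable canonical rings of fibers, arXiv:1909.07000.

\bibitem[HM]{HM} C. D. Hacon and J. McKernan, Boundedness of pluricanonical
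maps of varieties of general type, Invent. Math. 166 (2006), 1--25.

\bibitem[HW]{HW} N. Hara and K.-i. Watanabe, F-regular and F-pure rings vs.\
log terminal and log canonical singularities, J. Algebraic Geom. 11 (2002),
363--392.

\bibitem[I]{I} S. Iitaka, Deformations of compact complex surfaces II,
J. Math. Soc. Japan 22 (1970), 247--261.

\bibitem[JW]{JW} L. Ji and J. Waldron, Structure of geometrically non-reduced
varieties, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[K1]{K} T. Katsura, Multicanonical systems of elliptic surfaces in
small characteristics, Compositio Math. 97 (1995), 119--134.

\bibitem[K2]{K2} T. Katsura, On the multicanonical systems of quasi-elliptic
surfaces in characteristic 3, arXiv:1704.03551.

\bibitem[KS]{KS} T. Katsura and N. Saito, On the multicanonical systems of
quasi-elliptic surfaces, arXiv:2006.11959.

\bibitem[KU]{KU} T. Katsura and K. Ueno, On elliptic surfaces in
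characteristic $p$, Math. Ann. 272 (1985), 291--330.

\bibitem[Kl]{Kl} S. Kleiman, Les th\'eor\`emes de finitude pour le foncteur de
Picard, SGA 6, Expos\'e XIII, Lecture Notes in Math. 225, Springer, 1971.

\bibitem[L]{Liu} Q. Liu, \emph{Algebraic Geometry and Arithmetic Curves},
Oxford University Press, 2002.

\bibitem[M]{Mu} T. Murayama, Moving Seshadri constants and effective
Fujita-type conjectures, arXiv:2408.06530.

\bibitem[MS]{MS} M. Musta\c{t}\u{a} and K. Schwede, A Frobenius variant of
Seshadri constants, Math. Ann. 358 (2014), 861--878.

\bibitem[O]{O} OpenAI, Uniform pluricanonical Iitaka fibrations, preprint,
2026, github.com/openai/math.

\bibitem[PW]{PW} Zs. Patakfalvi and J. Waldron, Singularities of general fibers
and the LMMP, Amer. J. Math. 144 (2022).

\bibitem[PS]{PS} M. Popa and C. Schnell, On direct images of pluricanonical
bundles, Algebra Number Theory 8 (2014), 2273--2295.

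\bibitem[T]{T} S. Takayama, Pluricanonical systems on algebraic varieties of
general type, Invent. Math. 165 (2006), 551--587.

\bibitem[VZ]{VZ} E. Viehweg and D.-Q. Zhang, Effective Iitaka fibrations,
J. Algebraic Geom. 18 (2009), 711--730.

\end{thebibliography}

\end{document}
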